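# Mass loss by gravitational waves in spacetimes with a positive cosmological constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, at every multipole order, the corrections which make the canonical energy of outgoing weak gravitational waves on a de Sitter background monotone. None of them can be built from finitely many asymptotic coefficients of the metric. In the nonlinear theory, with incoming radiation allowed, we show that a monotone mass determined by the geometry near a cut of the conformal boundary is constant.

---

When the cosmological constant vanishes, the Trautman–Bondi mass of a radiating system can only decrease, and this property essentially characterises it [1]. Since the measured value of $\Lambda$ is positive, it is important to know how much of this picture survives.

For weak fields, Chruściel, Hoque and Smołka [2] derived a renormalised canonical energy $\hat E$ on light cones in de Sitter spacetime, together with its flux. The flux has no definite sign, and the uniqueness of the construction was left open. The behaviour of $\hat E$ under asymptotic symmetries was clarified in [3, 4]. A nonlinear flux formula was given by Bonga, Bunster and Pérez [5], who report that they could not obtain a decreasing mass. Other proposals are reviewed in [6].

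One is thus led to ask:

1. Can $\hat E$ be corrected so that it decreases for every system without incoming radiation?
2. If so, what are all such corrections, and is one of them preferred?
3. Can a correction be built from finitely many asymptotic coefficients, as the Bondi mass is?
4. Does any decreasing mass exist at the conformal boundary $\mathscr I$ in the full theory?

The purpose of this note is to answer these questions. The first is settled by formula (19) below, the second by Theorems 1 and 2. The answers to the last two are negative, in the precise sense of Theorems 3 and 4.

The closest earlier results concern quadrupoles. Compère, Hoque and Kutluk [7] made the quadrupolar flux non-negative by adding a total derivative, and pointed out that this can be done in more than one way. Dobkowski-Ryłko and Szereszewski [8] showed that the mass-quadrupole power through the cosmological horizon differs by a total derivative from the power at $\mathscr I$ of Ashtekar, Bonga and Kesavan [9], and that the energy which has crossed the horizon is the larger of the two. The retarded field is known at all multipole orders [10].

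We use several known ideas. Gauge-invariant potentials for the canonical energy are due to Jezierski [11], and outgoing master functions in de Sitter spacetime have been studied by Loganayagam and Shetye [12]. The horizon is used in [4, 9] to understand the sign of the total radiated energy. The bounds in Theorem 1 are what Willems [13] calls the available storage and the required supply, and Theorem 2 uses the calculus of quadratic differential forms [14]. To our knowledge the classification, and the two impossibility theorems, are new in the gravitational setting.

Set $H=\sqrt{\Lambda/3}$ and $f=1-H^2r^2$, so that the background metric is

$$g=-f\,du^2-2\,du\,dr+r^2\mathring\gamma , \tag{1}$$

where $\mathring\gamma$ is the unit round metric. Its covariant derivative is denoted by $D$, and it is used to move angular indices. Dots and primes stand for $\partial_u$ and $\partial_r$, and $TS$ for the trace-free symmetric part.

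We consider smooth solutions $h$ of the linearised vacuum equations for $u\in\mathbb R$ and $r\ge R$, where $R<1/H$. The sources are confined to $r<R$. We adopt the gauge and the asymptotic conditions of [2]: $h_{r\mu}=0=\mathring\gamma^{AB}h_{AB}$, and $\check h:=r^{-2}h$ is smooth in $x:=1/r$ up to $x=0$, with

$$\check h_{AB}=\frac{C_{AB}}{r}+\frac{K_{AB}}{r^3}+\dots,\qquad 
\check h_{uA}=U_A+\frac{D^BC_{AB}}{2r^2}+\frac{N_A}{r^3}+\dots,\qquad 2\,TS[D_AU_B]=-H^2C_{AB}. \tag{2}$$

We also impose the rigid transport condition of [2], namely that $U_A$ has no $\ell=1$ part. The flux formula of [2] is

$$-\frac{d\hat E}{du}=F:=\frac1{32\pi}\int_{S^2}\big(\dot C_{AB}\dot C^{AB}-6N^A\dot U_A\big). \tag{3}$$

When matter is present, (3) defines $\hat E$ up to a constant, which is all we need. Harmonics with $\ell\le1$ do not contribute to (3) and will be discarded.

Let $M$ be the coefficient of $r^{-3}$ in $\check h_{uu}$. The linearised vacuum equations consist of a radial equation which determines $h_{uu}$ once $M$ is given, together with [2, 3]

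$$(r^4\check h_{uA}')'=r^2D^B\check h_{AB}',\qquad 
r\big(r\,\partial_u\check h_{AB}\big)'-\tfrac12(fr^2\check h_{AB}')'-TS\big[D_A(r^2\check h_{uB})'\big]=0, \tag{4}$$

and the two supplementary conditions

$$\begin{aligned}2\dot M&=D^AD^B\dot C_{AB}-3H^2D^AN_A,\\ 
3\dot N_A&=D_AM+\tfrac12D^B\big(D_AD^CC_{BC}-D_BD^CC_{AC}\big)-3H^2D^BK_{AB}.\end{aligned} \tag{5}$$

Equations (5) state that the electric part of the Weyl tensor at $\mathscr I$, computed in [4], is divergence-free. The remaining Einstein equations follow from the Bianchi identities, as usual in Bondi gauge.

Our first task is to put (3) in a form which is the same for both parities. Let $Y$ run through a real orthonormal basis of spherical harmonics with $\ell\geq 2$, and set

$$L=\ell(\ell+1),\qquad \mu=L-2 .$$

Let $Y_A$ be either $D_AY$ (even parity) or $\varepsilon_A{}^BD_BY$ (odd parity), and let $Y_{AB}=TS[D_AY_B]$. In both cases

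$$D^BY_{AB}=-\tfrac\mu2Y_A,\qquad \int_{S^2} Y_AY^A=L,\qquad \int_{S^2} Y_{AB}Y^{AB}=\tfrac12\mu L .$$

A *multipole* is a choice of $Y$ and of a parity. For one multipole write $\check h_{AB}=\alpha Y_{AB}$ and $\check h_{uA}=\beta Y_A$, and denote by $\alpha_k,\beta_k$ the coefficients of $r^{-k}$. Then (2) gives $\beta_0=-H^2\alpha_1/2$ and $\beta_2=-\mu\alpha_1/4$. With $\Pi:=r^4\beta'$, Equations (4) become

$$\Pi'=-\tfrac\mu2r^2\alpha',\qquad r(r\dot\alpha)'-\tfrac12(fr^2\alpha')'-(r^2\beta)'=0 . \tag{6}$$

Introduce

$$Z:=-\dot\Pi+f\Pi'-\mu r^2\big(\beta-\tfrac12\dot\alpha\big),\qquad 
\mathcal R\varphi:=-2\dot\varphi'+(f\varphi')'-\frac{L}{r^2}\varphi .$$

Using only the first equation in (6), and $(f/r^2)'=-2/r^3$, one finds

$$Z'=\mu\Big[r(r\dot\alpha)'-\tfrac12(fr^2\alpha')'-(r^2\beta)'\Big],\qquad 
\Big(\frac Z{r^2}\Big)'=\frac1r\,\mathcal R\Big(\frac\Pi r\Big). \tag{7}$$

Hence $Z$ does not depend on $r$, and $\mathcal R(\Pi/r)=-2Z/r^2$. The large-$r$ expansion gives

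$$Z=3\dot\beta_3+\tfrac14\mu L\alpha_1-\tfrac32\mu H^2\alpha_3 .$$

For even parity the second equation in (5) says that the $Y$-coefficient of $M$ equals $Z-\mu L\alpha_1/4$. What remains of (5) is

$$Z=0\quad\text{(odd)},\qquad\qquad \dot Z=\tfrac12L\,(\mu\dot\alpha_1+3H^2\beta_3)\quad\text{(even)}. \tag{8}$$

Now define

$$\Psi:=\frac\Pi r-\frac{2Z}L,\qquad \psi:=\sqrt{\frac{L}{16\pi\mu}}\;\Psi . \tag{9}$$

Then $\mathcal R\psi=0$, which is the Regge–Wheeler equation. In the variable $x$ it reads

$$2\dot\psi_x+\big((x^2-H^2)\psi_x\big)_x-L\psi=0 . \tag{10}$$

For $\ell\ge2$ the only residual gauge transformations are the supertranslations [2]. They affect even parity only, by

$$(\alpha,\beta)\mapsto(\alpha,\beta)+\xi\Big(-\frac2r,\;H^2+\frac{\mu}{2r^2}\Big), \tag{11}$$

with $\xi$ constant. This shifts $\Pi/r$ by $-\mu\xi$ and $Z$ by $-\mu L\xi/2$, so $\psi$ is gauge invariant. In Appendix A we show that every smooth solution of (10) comes from a linearised field, unique up to (11).

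Put $a=\mu\dot\alpha_1/2$ and $b=a+3H^2\beta_3$. The multipole contributes $Lab/(16\pi\mu)$ to (3). At $x=0$ we have $\Psi=\mu\alpha_1/2-2Z/L$ and $\Psi_x=-3\beta_3$. By (8), the pair $(\dot\Psi,\dot\Psi-H^2\Psi_x)$ there equals $(a,b)$ for odd parity and $(-b,-a)$ for even parity. Summing over multipoles,

$$F=\sum\dot\psi\,\big(\dot\psi-H^2\psi_x\big)\big|_{x=0}. \tag{12}$$

Next we need to exclude incoming radiation. Differentiating (10) $k$ times gives

$$2\partial_x^{k+1}\dot\psi+(x^2-H^2)\partial_x^{k+2}\psi+2(k+1)x\,\partial_x^{k+1}\psi=\big(L-k(k+1)\big)\partial_x^k\psi . \tag{13}$$

For $k=\ell$ the right-hand side vanishes. Thus $w:=\partial_x^{\ell+1}\psi$ obeys $dw/du=-(\ell+1)xw$ along the curves $dx/du=(x^2-H^2)/2$. Towards the past these curves stay in $[0,1/R]$ and tend to $x=H$, so a non-zero $w$ grows exponentially along them.

Suppose that each $r$-derivative of $\check h_{uA}$ stays bounded near the horizon as $u\to-\infty$. This covers initially stationary fields, as well as periodic ones. Since $w$ involves only $r$-derivatives of $\beta$, we obtain $w\equiv0$. We therefore call a field *outgoing* if each $\psi$ is a polynomial in $x$ of degree at most $\ell$.

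For such a field define the multipole moment

$$Q(u):=\frac{2^\ell}{(2\ell)!}\,\partial_x^\ell\psi .$$

A polynomial can be evaluated at negative $x$. At $x=\pm H$, Equation (13) becomes

$$(\ell-k)(\ell+k+1)\,\partial_x^k\psi=2\big(\partial_u\pm(k+1)H\big)\partial_x^{k+1}\psi .$$

Iterating downwards from $k=\ell-1$ we find

$$\dot\psi\big|_{x=\pm H}=p_\pm(\partial_u)Q,\qquad p_\pm(s):=s\prod_{k=1}^\ell(s\pm kH), \tag{14}$$

and

$$\psi=\sum_{j=0}^\ell\frac{(\ell+j)!}{2^j\,j!\,(\ell-j)!}\,(x-H)^j\prod_{k=j+1}^{\ell}(\partial_u+kH)\,Q . \tag{15}$$

Conversely, (15) solves (10) for every smooth $Q$, because the left-hand side of (10) is then a polynomial whose Taylor coefficients at $x=H$ all vanish. So the moments are free functions. At fixed $u$, (15) is a triangular isomorphism between the values $(Q,\dot Q,\dots,Q^{(\ell)})$ and the polynomials of degree at most $\ell$. A constant $Q$ corresponds to a multiple of the Legendre polynomial $P_\ell(x/H)$.

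Multiplying (10) by $\dot\psi$ yields

$$\tfrac12\,\partial_u\big[(x^2-H^2)\psi_x^2+L\psi^2\big]=\partial_x\big[\dot\psi^2+(x^2-H^2)\dot\psi\,\psi_x\big]. \tag{16}$$

The bracket on the right equals the summand of (12) at $x=0$, and equals $\dot\psi^2$ at $x=\pm H$. We are led to define

$$B_+:=\frac12\sum\int_0^H\big(L\psi^2-(H^2-x^2)\psi_x^2\big)\,dx, \tag{17}$$

$$B_-:=-\frac12\sum\int_{-H}^0\big(L\psi^2-(H^2-x^2)\psi_x^2\big)\,dx . \tag{18}$$

Integrating (16) over these intervals, and using (14), we obtain

$$\frac{d}{du}\big(\hat E-B_\pm\big)=-\sum\Big(\prod_{k=1}^\ell(\partial_u\pm kH)\,\dot Q\Big)^2\;\le\;0 . \tag{19}$$

This is our first main formula, and it answers question 1. With the upper sign it holds for every smooth outgoing field: only $0\le x\le H$ is involved, and there the harmonic coefficients decay faster than any power of $\ell$. With the lower sign, and in the classification below, we take fields with finitely many multipoles.

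Both $B_+$ and $B_-$ vanish when the moments are constant, as follows from an integration by parts and $P_\ell(0)P_\ell'(0)=0$. They are $O(H)$ at fixed $Q$, and for $H=0$ one recovers from (19) the weak-field Trautman–Bondi formula. Expanding $\psi=\sum_k c_kP_k(x/H)$, each multipole contributes to their difference the amount

$$B_+-B_-=H\sum_{k=0}^{\ell-1}\frac{L-k(k+1)}{2k+1}\,c_k^2\;\ge 0. \tag{20}$$

We turn to question 2. A *counterterm* is any real-valued function $B$ of the germs of the moments at a given retarded time, vanishing when all these germs vanish. Translating in $u$ gives a function $B(u)$ for each field. We do not assume that $B$ is quadratic, rotation invariant or even continuous. By Appendix A this includes every gauge-invariant quantity which is determined by the $\ell\ge2$ part of the field near a light cone outside the source, and which vanishes with it. We call $B$ *admissible* if $\hat E-B$ is non-increasing for all outgoing fields with finitely many multipoles.

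**Theorem 1.** *Every admissible counterterm satisfies*

$$B_-\le B\le B_+ . \tag{21}$$

*Moreover, $\hat E-B_+$ is the supremum of the final values of $\hat E$, over all future evolutions of the moments which end with constant moments. Likewise $\hat E-B_-$ is the infimum of the initial values of $\hat E$, over all past evolutions which start with constant moments.*

To prove this we continue a given germ $Q_0$ at $u=0$ so that it dies out while $p_+(\partial_u)Q$ stays small. Let $\chi$ be smooth, equal to one on $(-\infty,1]$ and to zero on $[2,\infty)$. For small $\delta>0$ solve

$$p_+(\partial_u)Q_\delta=\chi(u/\delta)\,p_+(\partial_u)Q_0,\qquad u\ge0,$$

with the Cauchy data of $Q_0$ at $u=0$. Then $Q_\delta=Q_0$ on $[0,\delta]$, and $\int_0^\infty(p_+Q_\delta)^2du=O(\delta)$. For $u\ge2\delta$ the function $Q_\delta$ is a linear combination of $1,e^{-Hu},\dots,e^{-\ell Hu}$.

Set $Q=\chi(u/\tau)Q_\delta$ for $u\geq0$. Since $p_+(0)=0$, we have $p_+Q=O(1/\tau)$ on $[\tau,2\tau]$, and this interval contributes $O(1/\tau)$ to $\int(p_+Q)^2du$. Choosing first $\delta$ small and then $\tau$ large, for each of the finitely many moments, we can make

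$$\epsilon:=\sum\int_0^\infty(p_+Q)^2\,du$$

as small as we wish. Both $B$ and $B_+$ vanish at $u=3\tau$. Admissibility and (19) therefore give

$$B\big|_{u=0}\le\hat E(0)-\hat E(3\tau)=B_+\big|_{u=0}+\epsilon .$$

The same construction towards the past, with $p_-$ in place of $p_+$, gives

$$B\big|_{u=0}\ge\hat E(0)-\hat E(-3\tau)=B_-\big|_{u=0}-\epsilon .$$

This proves (21). By (19), the final value of $\hat E$ never exceeds $(\hat E-B_+)|_{u=0}$, and the initial value is never below $(\hat E-B_-)|_{u=0}$. The evolutions just constructed approach these bounds, which completes the proof.

So the mass is not unique when $\Lambda>0$, and (20) is the exact size of the ambiguity. There is nevertheless a preferred choice. The quantity $\hat E-B_+$ is the smallest decreasing mass, and it is the most that the system can retain, whatever it does next. By (14) and (16), its rate of decrease is the energy flux of $\psi$ through the cosmological horizon.

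The quadratic counterterms can be listed.

**Theorem 2.** *For a single multipole, the admissible counterterms which are quadratic forms in finitely many derivatives of $Q$ correspond bijectively to the positive semi-definite matrices $(G_{ij})_{0\le i,j\le\ell}$ such that*

$$\sum_{i,j}G_{ij}\,s^i(-s)^j=\prod_{k=1}^\ell(k^2H^2-s^2). \tag{22}$$

*The associated mass-loss formula is*

$$\frac d{du}(\hat E-B)=-\sum_{i,j}G_{ij}\,Q^{(i+1)}Q^{(j+1)} . \tag{23}$$

*These counterterms form a compact convex set of dimension $\ell(\ell+1)/2$. For exactly $2^\ell$ of them the flux is a perfect square, namely $\big(\prod_k(\partial_u+\sigma_k kH)\dot Q\big)^2$ with $\sigma_k=\pm1$.*

Indeed, by (21) the form $B-B_-$ is non-negative and vanishes whenever $Q,\dots,Q^{(\ell)}$ do. It therefore depends on these variables only. Then $F+\dot B$ is a non-negative form in $Q,\dots,Q^{(\ell+1)}$ which vanishes on constants, so it has the form appearing in (23) with $G\ge0$.

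Associate with a symmetric form $\sum A_{ij}Q^{(i)}Q^{(j)}$ the polynomial $A(\zeta,\eta)=\sum A_{ij}\zeta^i\eta^j$. Differentiation in $u$ multiplies $A$ by $\zeta+\eta$. Hence a form is the derivative of another one, necessarily unique, if and only if $A(s,-s)\equiv0$. By (19), a matrix $G$ comes from a counterterm precisely when its form differs from $(p_+Q)^2$ by such a derivative. This is (22).

Equation (22) imposes $\ell+1$ independent conditions on $(\ell+1)(\ell+2)/2$ unknowns. It has a positive-definite diagonal solution, given by

$$\sum_jG_{jj}\,\omega^{2j}=\prod_{k=1}^\ell(\omega^2+k^2H^2). \tag{24}$$

This gives the dimension, and compactness follows from (21). The solutions of rank one are the factorisations of the right-hand side of (22) as $v(s)v(-s)$, which proves the last claim.

As an illustration, for $\ell=2$ we have $\psi=\ddot Q-H^2Q+3\dot Qx+3Qx^2$, so that

$$F=(\dddot Q-H^2\dot Q)(\dddot Q-4H^2\dot Q),\qquad B_\pm=9H^2\dot Q\ddot Q\pm3H\big(\ddot Q^2+2H^2\dot Q^2\big).$$

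The diagonal solution (24) corresponds to $B=5H^2\dot Q\ddot Q$, with flux $\dddot Q^2+5H^2\ddot Q^2+4H^4\dot Q^2$. Up to the normalisation of $Q$ this is Equation (3.21) of [7]. The two extreme fluxes differ by the sign of $H$, as do the horizon and $\mathscr I$ formulae compared in [8]. Inequality (21) extends the ordering found there to all multipoles and all monotone laws.

All the counterterms of Theorem 2 involve derivatives whose order grows with $\ell$. This cannot be avoided, even by non-quadratic ones.

**Theorem 3.** *Let $B$ be admissible. If its restriction to one multipole of order $\ell$ is a function of $n$ linear combinations of derivatives of $Q$, then $n\ge\lceil\ell/2\rceil$. If this restriction is a quadratic form, it has exactly $\lceil\ell/2\rceil$ positive and $\lceil\ell/2\rceil$ negative squares.*

For the proof, let $V$ be the space of polynomials of degree at most $\ell$ which are orthogonal, in $L^2(0,H)$, to $P_k(x/H)$ for all even $k\le\ell$. Its dimension is $\ell-\lfloor\ell/2\rfloor=\lceil\ell/2\rceil$. For $\psi\in V$, the Legendre series of the Lipschitz function $\psi(|x|)$ on $[-H,H]$ contains only degrees $k\ge\ell+1$. The derivatives of the $P_k(x/H)$ are orthogonal for the weight $H^2-x^2$, and Bessel's inequality gives

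$$\int_0^H(H^2-x^2)\psi_x^2\,dx\ge(\ell+1)(\ell+2)\int_0^H\psi^2dx .$$

Hence

$$B_+\le-(\ell+1)\int_0^H\psi^2dx<0\qquad\text{for }0\ne\psi\in V . \tag{25}$$

Using (15) at $u=0$, identify $V$ with a space of polynomials $Q(u)$ of degree at most $\ell$. If $n<\dim V$, some non-zero element of $V$ annihilates all $n$ linear combinations. On it $B$ takes the same value as on the zero field, namely zero. This contradicts (21) and (25).

Now let $B$ be quadratic, so that it is a form on the $(\ell+1)$-dimensional space of polynomials $\psi$. It is negative definite on $V$. Since $B_-[\psi(x)]=-B_+[\psi(-x)]$, it is positive definite on the reflection of $V$. For odd $\ell$ this exhausts the dimension.

For even $\ell$ it remains to find a vector in the kernel of $B$. An integration by parts, with $P_\ell'(0)=0$, shows that $P_\ell(x/H)$ lies in the kernel of $B_+$. By (20) and (21) the non-negative form $B_+-B$ vanishes on this vector, which therefore lies in its kernel too. This ends the proof.

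We can now answer question 3. Consider a correction to $\hat E$ which depends on finitely many $u$-derivatives of finitely many coefficients in the $1/r$-expansion of $h$. It may depend on them nonlinearly, and nonlocally on the sphere. Subtracting a constant, we can assume that it vanishes for $h=0$.

Restrict it to a single odd-parity multipole, where there is no gauge freedom. By Appendix A, each expansion coefficient is then a fixed tensor harmonic times a linear combination of derivatives of $Q$. So the number $n$ in Theorem 3 is bounded independently of $\ell$. The proofs of (21) and of Theorem 3 for a given multipole use only fields in that multipole. We conclude that *no such correction makes the energy monotone, even for outgoing waves.* This applies whether or not the correction is gauge invariant.

It remains to address question 4. In the nonlinear theory, the gauge used so far corresponds to a boundary metric of the form (compare [5])

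$$q=H^2du^2+\mathring\gamma_{AB}(dx^A+U^Adu)(dx^B+U^Bdu) \tag{26}$$

on $I\times S^2$, with $I$ an interval. By *asymptotic data* we mean a smooth metric (26) together with a smooth symmetric tensor $T$ which is trace-free and divergence-free with respect to $q$. Friedrich [15] has shown that such data determine a solution of the vacuum Einstein equations with $\Lambda>0$ near $\mathscr I$, with $T$ proportional to the electric part of the rescaled Weyl tensor. The solution near a cut $\{u\}\times S^2$ depends only on the data near that cut.

A *mass at $\mathscr I$* is any real-valued function $m$ of the germ of the asymptotic data at $\{0\}\times S^2$. Translating in $u$ gives $m(u)$. No regularity is required of $m$, and it may involve infinitely many derivatives.

**Theorem 4.** *If $m(u)$ is non-increasing for all asymptotic data, then $m$ takes the same value on all germs. This remains true if one allows only data for which $U$ has no $\ell=1$ part.*

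Indeed, we show in Appendix B that any two germs occur at $u=0$ and $u=3$ in a single set of asymptotic data. The mass of the second germ is thus at most that of the first, and exchanging the germs gives equality.

In particular, a monotone mass at $\mathscr I$ cannot tell a Schwarzschild–de Sitter metric from the de Sitter one. It was argued in [2], from the compactness of Cauchy surfaces, that flux formulae must contain terms of indeterminate sign. Theorem 4 proves this for every mass at $\mathscr I$, with no assumption on the global topology. It does not exclude quantities which depend on the interior of the light cone. Nor does it exclude those which are monotone on a restricted class of solutions, such as the Robinson–Trautman metrics [16].

To summarise, the canonical energy of outgoing weak waves can be corrected to a decreasing mass at every multipole order. The possible masses fill the range fixed by (21), and the smallest one measures what has been irreversibly lost. All of them require unboundedly many derivatives at $\mathscr I$. We have not treated black-hole backgrounds, and Theorem 4 allows incoming radiation. Whether Theorem 1 has a counterpart for nonlinear solutions without incoming radiation is not decided here.

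## Appendix A: Reconstruction of the metric

Let $\Psi=\Psi_0+\Psi_1x+\dots$ be a solution of $\mathcal R\Psi=0$, smooth up to $x=0$. Set $\Pi=r\Psi$ and

$$\alpha=\frac2\mu\int_r^\infty\frac{\Pi'(s)}{s^2}\,ds,\qquad 
\beta=-\frac{H^2}{\mu}\Psi_0-\int_r^\infty\frac{\Pi(s)}{s^4}\,ds . \tag{A1}$$

Then $\Pi=r^4\beta'$ and the first equation in (6) holds. Since $\Pi'=\Psi_0+O(r^{-2})$, the expansions (2) hold, with $\alpha_1=2\Psi_0/\mu$ and $\beta_3=-\Psi_1/3$.

By the second identity in (7), $Z/r^2$ does not depend on $r$. Its limit at infinity is $-H^2\Psi_0-\mu\beta_0=0$, so $Z=0$. The first identity in (7) then gives the second equation in (6). For odd parity this also gives (8), and $h_{uu}=0$.

For even parity, add to (A1) the field appearing in (11), now with $\xi=\xi(u)$. For any such function this field satisfies (2) and (6), has $Z=-\mu L\xi/2$, and does not change $\Psi$. Condition (8) becomes

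$$\mu\dot\xi=2\dot\Psi_0-H^2\Psi_1 , \tag{A2}$$

which determines $\xi$ up to a constant. Finally $M$ is fixed by (5), and $h_{uu}$ by its radial equation. All the linearised vacuum equations are then satisfied.

For uniqueness, suppose that $\Psi=0$. Then $\Pi=2Zr/L$, so by (2) and (6) the field is the one in (11) with $\xi=-2Z/(\mu L)$. Condition (8) forces $\xi=0$ for odd parity and $\dot\xi=0$ for even parity.

For the polynomials (15), the functions (A1) are polynomials in $1/r$ whose coefficients are linear combinations of derivatives of $Q$. The solution is then defined for all $r>0$. Multiply it by a function of $r$ which vanishes for $r\le R/2$ and equals one for $r\ge 3R/4$. The linearised Einstein equations define a source, conserved by the Bianchi identity and supported in $r<R$. So every choice of finitely many moments is produced by a localised conserved source.

## Appendix B: Gluing at the conformal boundary

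We use the following theorem of Delay [17], which has also been applied at $\mathscr I$ by Hintz [18]. Let $\Omega$ be a relatively compact connected domain with smooth boundary in a Riemannian manifold of dimension three. Let $j$ be a smooth one-form, compactly supported in $\Omega$ and $L^2$-orthogonal to the conformal Killing fields of $\Omega$. Then there is a smooth trace-free symmetric tensor $W$, vanishing outside $\Omega$, with $\operatorname{div}W=j$.

To remove the orthogonality condition we first construct a metric (26) on $\mathcal N=(1,2)\times S^2$, with $U$ compactly supported, which has no non-zero conformal Killing field. Let $q_0$ be the conformally flat metric (26) with $U=0$. Let $q_\epsilon$ be the metric (26) with

$$U_A=\epsilon\,\varepsilon_A{}^BD_B(D^CD_C+2)\varphi,\qquad \varphi\in C_c^\infty(\mathcal N). \tag{B1}$$

This $U$ has no $\ell=1$ part. The Cotton tensor of $q_\epsilon$ equals $\epsilon\,\mathcal C[\varphi]+O(\epsilon^2)$, where $\mathcal C$ is a linear differential operator.

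The operator $\mathcal C$ does not annihilate all test functions on any ball. To see this, recall that the principal symbol of the linearised Cotton operator at a covector $k$ vanishes only on tensors whose restriction to $k^\perp$ is pure trace. The symbol of the metric variation defined by (B1) is proportional to the symmetrised product of $du$ and $\varepsilon_A{}^Bk_B\,dx^A$. When $k_A\neq0$, its restriction to $k^\perp$ is non-zero and trace-free.

The conformal Killing fields of $q_0$ on $\mathcal N$ form a finite-dimensional space. Choose finitely many points $z_i\in\mathcal N$ such that no non-zero element of this space vanishes at all of them. By compactness of its unit sphere, there are small balls $\mathcal B_i\ni z_i$, with disjoint closures in $\mathcal N$, such that each non-zero element has no complete orbit inside at least one $\mathcal B_i$. Indeed, near a point where a field does not vanish, some coordinate increases at a definite rate along its flow. Take $\varphi=\sum\varphi_i$, with $\varphi_i\in C_c^\infty(\mathcal B_i)$ and $\mathcal C[\varphi_i]\not\equiv0$.

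Suppose that $q_\epsilon$ has non-zero conformal Killing fields $X_\epsilon$ for a sequence of non-zero $\epsilon\to0$. The two-jet of a conformal Killing field obeys a closed linear first-order system, whose coefficients depend smoothly on $\epsilon$. After normalising the two-jet at one point, a subsequence therefore converges smoothly on compact sets to a non-zero conformal Killing field $X$ of $q_0$.

In dimension three the Cotton tensor is conformally invariant, so its Lie derivative along $X_\epsilon$ vanishes. Dividing by $\epsilon$ and passing to the limit gives $\mathcal L_X\mathcal C[\varphi]=0$. The flow of $X$ then preserves the support of $\mathcal C[\varphi]$, and every $\mathcal B_i$ contains a complete orbit. This is a contradiction. We fix a small $\epsilon\neq0$ for which $q_\epsilon$ has no non-zero conformal Killing field.

Now let $(U_1,T_1)$ and $(U_2,T_2)$ be asymptotic data defined for $|u|<8\delta$ and $|u-3|<8\delta$ respectively, with $8\delta<1$. Using cut-off functions of $u$ alone, define $U$ on $(-8\delta,3+8\delta)\times S^2$ to be:

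- $U_1$ for $u\le4\delta$;
- $U_2$ for $u\ge3-4\delta$;
- the field (B1) on $\mathcal N$.

If $U_1$ and $U_2$ have no $\ell=1$ part, neither does $U$. Let $q$ be the resulting metric (26).

Let $\tilde T$ equal $T_1$ for $u\le2\delta$ and $T_2$ for $u\ge3-2\delta$, each cut off so that $\tilde T$ vanishes for $4\delta\le u\le3-4\delta$. Then $\tilde T$ is trace-free with respect to $q$, and its divergence is compactly supported in $\Omega=(\delta,3-\delta)\times S^2$.

A conformal Killing field of $\Omega$ vanishes on $\mathcal N$, hence everywhere. Delay's theorem thus provides a trace-free $W$, vanishing outside $\Omega$, with $\operatorname{div}W=-\operatorname{div}\tilde T$. The pair $(q,\tilde T+W)$ is a set of asymptotic data with the prescribed germs at $u=0$ and $u=3$, as required.
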